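\documentclass[a4paper,pra,preprint]{revtex4}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\begin{document}

\title{Exact reconstruction of spatio-temporal twin beams from Hong-Ou-Mandel images with no temporal resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how much of the spatio-temporal state of pulsed twin beams can be measured with a Hong-Ou-Mandel interferometer and two spectrally filtered cameras with no temporal resolution. Under an analyticity assumption and a condition that can be checked on one pair of pixels, the means, the covariances and one third-order correlation of the images determine the complex correlation functions of the beams, up to a spectral phase common to both. The inversion is algebraic and holds at any gain, for pure or mixed Gaussian states, with no reference pulse or modulator. It is optimal in two senses. No stationary linear optics can reveal the remaining phase to time-integrating detectors. Moreover, the third order is necessary: covariances alone can fail to distinguish an entangled state from a classical one.
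\end{abstract}
\maketitle

\section{Introduction}
Twin beams produced by Spontaneous Parametric Down-Conversion (SPDC) can be entangled over thousands of modes in space and time. Sensitive cameras record the spatial modes in parallel, and have become a standard tool of quantum imaging \cite{moreau2019}, from Einstein-Podolsky-Rosen experiments \cite{moreau2014} to sub-shot-noise imaging \cite{brida2010}. Their exposure is, however, much longer than the pulses, so that temporal properties must be inferred indirectly.

Hong-Ou-Mandel (HOM) interference \cite{hom} offers a way to do so. Devaux, Mosset and Lantz \cite{devaux2019} showed by stochastic simulations that the covariance of two time-integrated images exhibits a dip in both delay and beamsplitter tilt, whose widths measure the coherence of the bi-photon. They concluded that slow cameras can fully characterize its spatio-temporal coherence. The dip was then observed \cite{devaux2020}, and studied with a time-tagging camera \cite{gao2022}. These widths do not determine the state. Methods that recover the joint spectral phase use spectral shearing \cite{davis2020}, optical gating \cite{maclean2019} or a known reference pulse \cite{thekkadath2022}, and the spatio-temporal amplitude of a pair has recently been reconstructed from its phase gradients \cite{xue2026}.

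Less is known when only static optics and slow detectors are allowed. Intensity covariances give the modulus of the spatial coherence function at high gain \cite{amooei2025}, and mode numbers and purity bounds for mixed states \cite{kopylov2026}. Closest to the present work, Bell, Triginer Garces and Walmsley \cite{bell2020} detected a bilinear joint spectral phase in multi-pair coincidences, and left the case of a general amplitude open. Heinzel and Sondenheimer \cite{heinzel2025} reconstructed generic Gaussian states of finitely many modes from second- and third-order correlations, up to possible reflection symmetries. The sensitivity of three-photon correlations to phases is itself well known \cite{gamo1963,menssen2017}.

In this paper, we show that the interferometer of Ref.~\cite{devaux2019}, with tunable filters and attenuators, determines the whole state up to one spectral phase common to the two beams. No parametric model or purity is assumed, and no complex-conjugation ambiguity remains. We also prove that no other stationary linear apparatus with slow detectors can do better, and that the order of the correlations cannot be lowered.

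\section{Analytical model and parameters of the measurement}
\label{sec:1}
We use the paraxial and narrow-band approximations. A mode is labelled by $x=(\boldsymbol q,\omega)\in\mathbb R^3$, where $\boldsymbol q$ is the transverse momentum and $\omega$ the detuning from degeneracy. A second mode is written $y=(\boldsymbol q',\omega')$. The signal and idler operators are $a(x)$ and $b(x)$. The horizontal axis of the idler is reversed, so that the untilted beamsplitter (BS) superposes modes with the same label.

A type 2 crystal driven by an undepleted coherent pump, followed by any linear losses on each beam, emits a zero-mean Gaussian state with $\langle aa\rangle=\langle bb\rangle=\langle a^\dagger b\rangle=0$ (see, e.g., Ref.~\cite{kopylov2026}). We call it a twin-beam state, and take its mean photon number to be finite. At any gain, it is specified by three kernels:
\begin{equation}\label{eq1}
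\Gamma^s_{xy}=\langle a^\dagger(y)a(x)\rangle,\qquad
\Gamma^i_{xy}=\langle b^\dagger(y)b(x)\rangle,\qquad
\Psi_{xy}=\langle a(x)b(y)\rangle .
\end{equation}
At low gain, $\Psi$ is proportional to the bi-photon wave function. We write $n^s_x=\Gamma^s_{xx}$ and $n^i_x=\Gamma^i_{xx}$, and make two assumptions:
\begin{itemize}
\item[(A1)] The three kernels are real-analytic functions of $(x,y)$, with complex values.
\item[(A2)] At one point $x$ at least, the normalized cross-correlation $g_{si}(x)=1+|\Psi_{xx}|^2/(n^s_xn^i_x)$ is defined and differs from both 1 and 2.
\end{itemize}

Assumption (A1) holds for the usual Gaussian and sinc models. It also holds, at any gain, when the mean intensities decay exponentially in space and time. Indeed, positivity of the state gives $\Psi\Psi^\dagger\le(1+\|\Gamma^i\|)\Gamma^s$, and a similar bound for the idler. With $(\Gamma^{s,i})^2\le\|\Gamma^{s,i}\|\Gamma^{s,i}$, this makes the space-time kernels square integrable with an exponential weight, so that their Fourier transforms are analytic. We shall use two properties of analytic functions on $\mathbb R^m$: a nonzero one vanishes only on a set of measure zero, and a product of two nonzero ones is nonzero. In particular, (A2) fails only if $g_{si}\equiv1$ or $g_{si}\equiv2$. It holds as soon as $g_{si}>2$ somewhere, as at low gain near degeneracy.

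The two arms have adjustable amplitude transmissions $\alpha$ and $\beta$, and a relative delay $\tau$. At zero tilt, the outputs of the 50/50 BS are
\begin{equation}\label{eq2}
c_{1,2}(x)=\frac{1}{\sqrt2}\left[\alpha\,a(x)\pm\beta\,e^{i\omega\tau}b(x)\right],
\end{equation}
apart from vacuum terms that do not contribute to normally ordered moments. A tilt replaces $b(x)$ by $b(x+\boldsymbol\delta)$, where $x+\boldsymbol\delta=(\boldsymbol q+\boldsymbol\delta,\omega)$, if each pixel is labelled by the signal mode that it receives. Each output is recorded in the far field by a camera behind its own tunable filter.

Let $N_1$ be the number of photons counted during one pulse around the mode $x$ on camera 1, and $N_2$ the number counted around $y$ on camera 2. With $\Delta N_j=N_j-\langle N_j\rangle$, the measured quantities are the factorial cumulants
\begin{equation}\label{eq3}
C_{10}=\langle N_1\rangle,\qquad C_{11}=\langle\Delta N_1\Delta N_2\rangle,\qquad
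C_{21}=\langle(\Delta N_1)^2\Delta N_2\rangle-C_{11}.
\end{equation}
We divide them by the known efficiencies and window sizes, and take the limit of small pixels and narrow filters. They are then given by the connected pairings of Wick's theorem \cite{cardin2024}. With $\Phi=(\omega-\omega')\tau$, the required pairings are $C_{10}=(\alpha^2n^s_x+\beta^2n^i_x)/2$ and
\begin{equation}\label{eq4}
\left\{\begin{array}{l}
\mu=\langle c_1(x)c_1(x)\rangle=\alpha\beta\,e^{i\omega\tau}\Psi_{xx},\\
\nu=\langle c_2^\dagger(y)c_1(x)\rangle=\frac12\left(\alpha^2\Gamma^s_{xy}-\beta^2e^{i\Phi}\Gamma^i_{xy}\right),\\
\xi=\langle c_1(x)c_2(y)\rangle=\frac12\alpha\beta\,e^{i\omega\tau}\left(\Psi_{yx}-e^{-i\Phi}\Psi_{xy}\right).
\end{array}\right.
\end{equation}
The covariance is $C_{11}=|\nu|^2+|\xi|^2$. In $C_{21}$, a connected pairing joins $c_2$ to one of the two factors $c_1^\dagger c_1$, joins $c_2^\dagger$ to the other, and joins the two remaining operators. These eight pairings give
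\begin{equation}\label{eq5}
C_{21}=2C_{10}\left(|\nu|^2+|\xi|^2\right)+4\,\mathrm{Re}\,(\mu^*\nu\xi).
\end{equation}
Inserting Eq.~(\ref{eq4}) and setting $W=C_{21}-2C_{10}C_{11}$, we obtain two fringe patterns:
\begin{align}
C_{11}&=\bar C-\tfrac12\alpha^2\beta^2\,\mathrm{Re}\left[e^{-i\Phi}H_{xy}\right],\label{eq6}\\
W&=\bar W-\alpha^2\beta^2\,\mathrm{Re}\left[e^{-i\Phi}\left(\alpha^2U^s_{xy}+\beta^2U^{i*}_{xy}\right)\right].\label{eq7}
\end{align}
The backgrounds do not depend on the delay:
\begin{align*}
\bar C&=\tfrac14\left[\alpha^4|\Gamma^s_{xy}|^2+\beta^4|\Gamma^i_{xy}|^2+\alpha^2\beta^2\left(|\Psi_{xy}|^2+|\Psi_{yx}|^2\right)\right],\\
\bar W&=\alpha^2\beta^2\,\mathrm{Re}\left[\Psi^*_{xx}\left(\alpha^2\Gamma^s_{xy}\Psi_{yx}+\beta^2\Gamma^i_{xy}\Psi_{xy}\right)\right].
\end{align*}
The complex amplitudes of the fringes are
\begin{align}
&H_{xy}=G_{xy}+R_{xy},\qquad G_{xy}=\Gamma^s_{xy}\Gamma^{i*}_{xy},\qquad R_{xy}=\Psi_{xy}\Psi^*_{yx},\label{eq8}\\
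&U^s_{xy}=\Psi^*_{xx}\Gamma^s_{xy}\Psi_{xy},\qquad U^i_{xy}=\Psi^*_{xx}\Gamma^i_{xy}\Psi_{yx}.\label{eq9}
\end{align}
Equation (\ref{eq6}) is the spectrally resolved HOM dip at arbitrary gain. Its amplitude is the sum of a thermal term $G$ and a two-photon term $R$. In contrast, $U^s$ and $U^i$ are single products of kernels, and this makes the inversion possible.

For $\omega\ne\omega'$, three delays with distinct values of $\Phi$ modulo $2\pi$ give the amplitude of a fringe. Two ratios $\alpha/\beta$ then separate $U^s$ from $U^i$. The values at $\omega=\omega'$ follow by continuity. The settings are listed in Table~\ref{table1}. The optical carrier phase does not appear, so that no sub-wavelength stabilization is needed.

\begin{table}
\centering
\begin{tabular}{|c|c|c|}
\hline
Setting & Measurement & Result\\\hline
BS removed & means, covariance & $n^s_x$, $n^i_x$, $|\Psi_{xy}|$\\\hline
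One arm blocked & $C_{11}$ & $|\Gamma^s_{xy}|$, $|\Gamma^i_{xy}|$\\\hline
No tilt, three delays, two ratios $\alpha/\beta$ & $C_{10}$, $C_{11}$, $C_{21}$ & $H_{xy}$, $U^s_{xy}$, $U^i_{xy}$\\\hline
Small tilts along each axis, three delays & $C_{11}$ & $H^{\boldsymbol\delta}_{xy}$, Eq.~(\ref{eq15})\\\hline
Near field of the signal & mean image & beam position\\\hline
\end{tabular}
\caption{Settings of the measurement. The first four lines are recorded for all pairs of pixels and filter frequencies.}\label{table1}
\end{table}

\section{Analytical results}
\label{sec:2}
\subsection{Reconstruction of the entangled state}
\label{subsec:2a}
We call a measurement \emph{stationary} if it consists of time-independent passive linear optics, with vacuum at the unused ports, followed by time-integrating photon counters. Any number of interferometers, spectrometers, lenses and masks is allowed. Our main result is the following.

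\emph{Consider two twin-beam states that satisfy (A1), one of which satisfies (A2). The following statements are equivalent:}
\begin{itemize}
\item[(i)] \emph{The states give the same results for the measurements of Table~\ref{table1}.}
\item[(ii)] \emph{They give the same counting statistics, at all orders, in every stationary measurement.}
\item[(iii)] \emph{They differ only by a common spectral phase:}
\begin{equation}\label{eq10}
a(x)\to e^{i\theta(\omega)}a(x),\qquad b(x)\to e^{i\theta(\omega)}b(x).
\end{equation}
\end{itemize}

The transformation (\ref{eq10}) is a passive unitary operation on each beam. The data therefore determine the eigenvalues of $\Gamma^s$ and $\Gamma^i$, the singular values of $\Psi$, the Schmidt number, the purity and every measure of signal-idler entanglement.

Since the measurements of Table~\ref{table1} are stationary, (ii) implies (i). We prove here that (i) implies (iii), and in Sec.~\ref{subsec:2b} that (iii) implies (ii).

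First, we separate the two terms of the HOM fringe. The moduli $|G|$ and $|R|$ are known from the first two lines of the table. By (A1) and (A2), the functions $\Psi_{xx}$, $\Psi_{xy}$, $\Gamma^{s,i}_{xy}$ and $|R_{xy}|^2-|G_{xy}|^2$ are nonzero almost everywhere. For the last one, note that its value on the diagonal is $|\Psi_{xx}|^4-(n^s_xn^i_x)^2$. Equation (\ref{eq9}) gives the product of the two terms:
\begin{equation}\label{eq11}
\Pi_{xy}\equiv\frac{U^s_{xy}U^{i*}_{xy}}{|\Psi_{xx}|^2}=G_{xy}R_{xy}.
\end{equation}
Hence $\Pi H^*=|G|^2R+|R|^2G=|G|^2R+|R|^2(H-R)$, which is linear in $R$ and yields
\begin{equation}\label{eq12}
R_{xy}=\frac{|R_{xy}|^2H_{xy}-\Pi_{xy}H^*_{xy}}{|R_{xy}|^2-|G_{xy}|^2}.
\end{equation}
Next, $\Gamma^s_{yx}=\Gamma^{s*}_{xy}$ gives $U^s_{xy}U^s_{yx}=\Psi^*_{xx}\Psi^*_{yy}|\Gamma^s_{xy}|^2\Psi_{xy}\Psi_{yx}$. Multiplying by $R_{xy}$, we obtain the inversion formulas
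\begin{equation}\label{eq13}
\Psi_{xy}^2\,\Psi^*_{xx}\Psi^*_{yy}=\frac{U^s_{xy}U^s_{yx}R_{xy}}{|\Gamma^s_{xy}|^2|\Psi_{yx}|^2},\qquad
\Gamma^s_{xy}=\frac{U^s_{xy}}{\Psi^*_{xx}\Psi_{xy}},\qquad
\Gamma^i_{xy}=\frac{U^i_{xy}}{\Psi^*_{xx}\Psi_{yx}}.
\end{equation}
Once the phase of the diagonal $\Psi_{xx}$ is chosen, they give the three kernels at each pair of points, up to a common sign.

We now show that this sign brings no further ambiguity. Let a tilde denote a second state with the same data, and let $\lambda_{xy}=\tilde\Psi_{xy}/\Psi_{xy}$. This ratio has unit modulus, and Eq.~(\ref{eq13}) gives $\lambda_{xy}^2=\lambda_{xx}\lambda_{yy}$. The analytic function
\begin{equation}\label{eq14}
Q(x,y,x',y')=\Psi_{xy}\Psi^*_{x'y}\Psi_{x'y'}\Psi^*_{xy'}
\end{equation}
thus satisfies $(\tilde Q-Q)(\tilde Q+Q)\equiv0$, so that one of the factors vanishes identically. For $x'=x$ and $y'=y$, both $Q$ and $\tilde Q$ equal $|\Psi_{xy}|^4$. Consequently $\tilde Q\equiv Q$.

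Choose $x_0$ with $\Psi_{x_0x_0}\neq0$ and set $x'=y'=x_0$. This gives $\lambda_{xy}=\lambda_{xx_0}\lambda_{x_0y}/\lambda_{x_0x_0}$. Moreover, $\tilde R=R$ almost everywhere by Eq.~(\ref{eq12}), and hence everywhere by continuity, so that $\lambda_{xy}=\lambda_{yx}$ wherever both are defined. With $u(x)=\lambda_{xx_0}/\sqrt{\lambda_{x_0x_0}}$, we get $\lambda_{xy}=u(x)u(y)$ wherever these ratios are defined, including almost every point of the diagonal. The last two formulas of Eq.~(\ref{eq13}) then give $\tilde\Gamma^{s,i}_{xy}=u(x)u^*(y)\Gamma^{s,i}_{xy}$. The two states therefore differ by $a\to ua$, $b\to ub$, where $u$ is a ratio of analytic functions and $|u|=1$.

Finally, the tilts fix the dependence of $u$ on the momentum. With a tilt, the fringe amplitude in Eq.~(\ref{eq6}) becomes
\begin{equation}\label{eq15}
H^{\boldsymbol\delta}_{xy}=\Gamma^s_{xy}\Gamma^{i*}_{x+\boldsymbol\delta,\,y+\boldsymbol\delta}+\Psi_{x,\,y+\boldsymbol\delta}\Psi^*_{y,\,x+\boldsymbol\delta}.
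\end{equation}
Its diagonal value $n^s_xn^i_{x+\boldsymbol\delta}+|\Psi_{x,x+\boldsymbol\delta}|^2$ is positive for almost every $x$, so that $H^{\boldsymbol\delta}$ is nonzero almost everywhere. Both of its terms acquire the same factor under $u$:
\begin{equation}\label{eq16}
\tilde H^{\boldsymbol\delta}_{xy}=\frac{u(x)}{u(x+\boldsymbol\delta)}\,\frac{u(y+\boldsymbol\delta)}{u(y)}\,H^{\boldsymbol\delta}_{xy}.
\end{equation}
Equality of the data thus makes $u(x+\boldsymbol\delta)/u(x)$ independent of $x$, as in a lateral shearing interferometer. Take a ball, centered at $(\boldsymbol q_0,\omega_0)$, in which the denominator of $u$ does not vanish. Differentiating at $\boldsymbol\delta=0$ along the two axes gives $\nabla_{\boldsymbol q}u=i\boldsymbol\rho\,u$ in this ball, with a constant real vector $\boldsymbol\rho$. Hence $u(\boldsymbol q,\omega)=e^{i\boldsymbol\rho\cdot(\boldsymbol q-\boldsymbol q_0)}u(\boldsymbol q_0,\omega)$ in the ball. After clearing the denominators, this is an identity between analytic functions, and it holds everywhere. Thus $u=e^{i\boldsymbol\rho\cdot\boldsymbol q}e^{i\theta(\omega)}$ almost everywhere.

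The factor $e^{i\theta(\omega)}$ leaves the time-integrated near-field image unchanged, while $e^{i\boldsymbol\rho\cdot\boldsymbol q}$ translates it. A nonzero integrable image cannot be equal to one of its nontrivial translates. The last line of the table therefore imposes $\boldsymbol\rho=0$, which proves (iii).

\subsection{Limits of a detection with no temporal resolution}
\label{subsec:2b}
The phase $\theta(\omega)$ cannot be measured with any stationary apparatus. Let $\hat n(\omega)$ be the photon number density at the frequency $\omega$, summed over all momenta, polarizations and ports. The transformation (\ref{eq10}) is produced by the unitary operator $\exp[i\int\theta(\omega)\hat n(\omega)d\omega]$, which leaves the vacuum at the unused ports unchanged. This operator commutes with stationary passive optics, which conserve $\hat n(\omega)$. It also commutes with the time-integrated counts, which contain only products of a creation and an annihilation operator at the same frequency. All the counting statistics are therefore unchanged, and (iii) implies (ii). This is the quantum form of a classical limitation of pulse measurements \cite{wong1995}. The content of Sec.~\ref{subsec:2a} is that nothing else is lost.

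We next show that means and covariances, which are the quantities used in Refs.~\cite{devaux2019,devaux2020}, are not sufficient. In any stationary measurement, the means depend only on $\Gamma^s$ and $\Gamma^i$. By Wick's theorem, $\Psi$ enters the covariances only through products of a value of $\Psi$ and a value of $\Psi^*$ taken at the same unordered pair of frequencies. Means and covariances are thus unchanged by
\begin{equation}\label{eq17}
\Psi_{xy}\to e^{i\zeta(\omega,\omega')}\Psi_{xy},\qquad\zeta(\omega,\omega')=\zeta(\omega',\omega),
\end{equation}
at fixed $\Gamma^{s,i}$. It remains to find physical states related in this way. Let $E=\sum_{j=1}^Ke_j(\boldsymbol q)e_j(\boldsymbol q')$ be built from the first $K$ real Hermite-Gauss modes, and let $h_0(\omega)$ and $h_1(\omega)$ be the first two spectral Hermite-Gauss functions. We take any $K\ge1$ and $n>0$, and set $m=\sqrt{n(n+1)}$.

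The first example is the pair of pure states
\begin{equation}\label{eq18}
\left\{\begin{array}{l}
\Gamma^s=\Gamma^i=nE\left[h_0(\omega)h_0(\omega')+h_1(\omega)h_1(\omega')\right],\\
\Psi_\pm=mE\left[h_0(\omega)h_0(\omega')\pm i\,h_1(\omega)h_1(\omega')\right].
\end{array}\right.
\end{equation}
They are related by Eq.~(\ref{eq17}), although $\Psi_+$ and $\Psi_-$ are orthogonal. They are not related by Eq.~(\ref{eq10}), because the equality of their kernels $\Gamma^s$ would force $e^{i\theta}$ to be constant.

The second example uses the orthogonal modes $f=(h_0+ih_1)/\sqrt2$ and $f^*$:
\begin{equation}\label{eq19}
\left\{\begin{array}{l}
\Gamma^s=\Gamma^i=E\left[m\,f(\omega)f^*(\omega')+n\,f^*(\omega)f(\omega')\right],\\
\Psi_{\rm cl}=mE\,f(\omega)f(\omega'),\qquad\Psi_{\rm ent}=mE\,f^*(\omega)f^*(\omega').
\end{array}\right.
\end{equation}
With $\Psi_{\rm cl}$, the correlated modes have occupation $m$ and pair amplitude $m$, and the other modes are thermal. This state is a mixture of coherent states, and is separable. With $\Psi_{\rm ent}$, the correlated modes have occupation $n$ and pair amplitude $\sqrt{n(n+1)}$. They form $K$ pure two-mode squeezed vacua, accompanied by independent thermal light. These two states are again related by Eq.~(\ref{eq17}). Hence an arbitrarily large entanglement can be invisible in the means and covariances of every stationary measurement.

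All four states satisfy (A1) and (A2): at $\omega=0$, $g_{si}=2+1/n$ for Eq.~(\ref{eq18}) and $g_{si}=1+m^2/(m+n)^2$ for Eq.~(\ref{eq19}). The measurement of $C_{21}$ therefore distinguishes the members of each pair, and the third order is the lowest possible one.

Prior knowledge can remove the phase $\theta$, by the argument used in vectorial phase retrieval \cite{raz2013}. Suppose that both states in (iii) are confined to a finite time window. By the Paley-Wiener theorem, the functions $\omega\mapsto\Gamma^s_{(\boldsymbol q,\omega),y}$ are entire and of exponential type, and so are those of the second state. Their ratio extends $e^{i\theta}$ to a meromorphic function, whose poles are zeros common to all $\boldsymbol q$ and $y$. If the first state has no such common complex zero, $e^{i\theta}$ is entire. It has no zeros either, since its unit modulus on the real axis pairs each zero with a pole. An entire quotient of functions of exponential type is of exponential type \cite{levin}, so that Hadamard's factorization gives $\theta=\theta_0+\omega t_0$. In this case, only the pump phase and the origin of time remain unknown.

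\subsection{Spatio-temporal Hong-Ou-Mandel dip at high Schmidt number}
\label{subsec:2c}
Equation (\ref{eq13}) is exact, but it is ill-conditioned where $\Psi_{xx}$ or $\Gamma^{s,i}_{xy}$ is small. This occurs over most of the spectrum when the Schmidt number is high. It is then better to detect the third photon in a mode $z$ distinct from $x$, with an additional filtered detector at output 1. With $S=a^\dagger a$ and $X=b^\dagger a$, Eq.~(\ref{eq2}) gives
\begin{equation}\label{eq20}
2c_{1,2}^\dagger c_{1,2}=\alpha^2S+\beta^2b^\dagger b\pm\alpha\beta\left(e^{-i\omega\tau}X+e^{i\omega\tau}X^\dagger\right).
\end{equation}
If the three frequency differences have distinct nonzero moduli, a delay scan and two ratios $\alpha/\beta$ isolate the term $-\frac18\alpha^4\beta^2e^{-i\Phi}T$ in the third cumulant of the three counts. Here $T$ is the normally ordered cumulant of $S(z)$, $X(x)$ and $X^\dagger(y)$, which has four connected pairings:
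\begin{equation}\label{eq21}
T=\Gamma^s_{xz}\Psi_{zy}\Psi^*_{yx}
+\Gamma^s_{xz}\Gamma^s_{zy}\Gamma^i_{yx}
+\Psi^*_{zx}\Gamma^s_{zy}\Psi_{xy}
+\Psi^*_{zx}\Psi_{zy}\Gamma^s_{xy}.
\end{equation}
For $z=x$, it reduces to $n^s_xH_{xy}+2U^s_{xy}$, in agreement with Eq.~(\ref{eq7}).

Let $\epsilon_T$ be the sum of the moduli of the last three terms, divided by the modulus of the first, and let $\epsilon_H=|G_{xy}|/|R_{xy}|$. Both are known from the first two lines of Table~\ref{table1}. Since $|\arg(1+\eta)|\le\arcsin|\eta|$ for $|\eta|<1$, we have
\begin{equation}\label{eq22}
\left|\arg\left(\frac{T}{H_{xy}}\,\frac{\Psi_{xy}}{\Gamma^s_{xz}\Psi_{zy}}\right)\right|\le\arcsin\epsilon_T+\arcsin\epsilon_H
\end{equation}
whenever $\epsilon_T,\epsilon_H<1$. Each neglected term contains $\Gamma^s_{xy}$ or $\Gamma^s_{zy}$. It is small when $x$ and $z$ lie in one coherence cell and $y$ lies in a distant twin cell, in which both $\Psi_{xy}$ and $\Psi_{yx}$ are appreciable.

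The ratio of the values of $T/H$ at two points $y$ and $y'$ then gives the phase of $\Psi_{zy}\Psi_{xy'}/(\Psi_{xy}\Psi_{zy'})$, with an error bounded by measured quantities. For example, a joint phase $\kappa(\omega+\omega')^2$ is read as $2\kappa(\omega_z-\omega_x)(\omega_y-\omega_{y'})$, including the sign of the chirp. At low gain, the first term of $T$ scales as the square of the pump energy, like the accidental triple coincidences. The contrast of these fringes therefore stays finite as the gain decreases, although their rate falls.

The same formulas describe the combined effect of tilt and defocusing, which was treated only numerically in Ref.~\cite{devaux2019}. Defocusing both beams by a distance $d$ corresponds to $u=\exp(-id|\boldsymbol q|^2/2k)$, where $k$ is the wave number. By Eqs.~(\ref{eq6}) and (\ref{eq16}), the covariance of the total counts for $\alpha=\beta=1$ is, at any gain,
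\begin{equation}\label{eq23}
C(\tau,\boldsymbol\delta,d)=C_\infty-\frac12\,\mathrm{Re}\iint dx\,dy\;H^{\boldsymbol\delta}_{xy}\,
e^{-i(\omega-\omega')\tau+id\,\boldsymbol\delta\cdot(\boldsymbol q-\boldsymbol q')/k},
\end{equation}
where $C_\infty$ is the integral of the background.

At low gain, only the second term of Eq.~(\ref{eq15}) remains. For the Gaussian wave function of Ref.~\cite{devaux2019}, the factor of $\Psi$ along each axis is $\exp[-(q-q')^2/2w^2-(q+q')^2/2\bar w^2]$. Because of the reflection, $w$ is the momentum width of the pump along the horizontal axis, and the phase-matching width along the vertical axis. The integral over $q+q'$ does not depend on the tilt. With $v=q-q'$, the remaining integrand is $\exp[-(v^2+\delta^2)/w^2+id\delta v/k]$. At zero delay, this gives
\begin{equation}\label{eq24}
\frac{C}{C_\infty}=1-\prod_{j=\rm hor,\,ver}\exp\left[-\delta_j^2\left(\frac1{w_j^2}+\frac{d^2w_j^2}{4k^2}\right)\right].
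\end{equation}
We identify $w_j/2\pi$ with the in-focus widths reported in Ref.~\cite{devaux2019}, $5.1$ and $39$~mm$^{-1}$. For $d=5$~mm at 709.4~nm, Eq.~(\ref{eq24}) then gives widths of $4.9$ and $2.3$~mm$^{-1}$, while the simulations of that paper gave $5.0$ and $1.8$~mm$^{-1}$. The strong anisotropy is thus accounted for. Closer agreement is not expected from a low-gain Gaussian model.

\section{Conclusion}
\label{conclusion}
We have shown that time-integrated HOM images determine a spatio-temporal twin-beam state up to a common spectral phase, at any gain and for mixed as well as pure states, under assumptions (A1) and (A2). The reconstruction uses a single correlation beyond the usual covariance, between two photons on one camera and one photon on the other. This correlation cannot be replaced by second-order data, and no stationary measurement of any order identifies more of the state.

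These results concern exact mean values of a Gaussian state, at ideal resolution. The pixels and filters must resolve the correlation widths, which for the parameters of Ref.~\cite{devaux2019} requires filters much narrower than 5.6~GHz. We have not treated the degenerate cases $g_{si}\equiv1$ and $g_{si}\equiv2$, nor bounded the number of pulses needed for a given accuracy. The scheme has not been tested by simulation or experiment. Equation (\ref{eq22}), whose systematic error can be bounded from the data, offers a starting point for such a test.

\end{document}
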